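\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title[Kac--Moody multiple flag varieties]{Kac--Moody multiple flag varieties with countably many orbits}
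\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the complex Kac--Moody group of an indecomposable generalized Cartan matrix $(a_{ij})$ with infinite Weyl group. We determine all products $G/P_1\times\cdots\times G/P_k$, with proper parabolic subgroups of either sign, on which $G$ has countably many orbits. For $k\ge3$ this happens exactly when $k=3$, the three signs agree, and $a_{ij}=-1$ implies $a_{ji}\le-5$. In that case we give representatives for the orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix whose Weyl group $W$ is infinite. It need not be symmetrizable. Let $\fg=\fg(A)$ be the complex Kac--Moody algebra, with Cartan subalgebra $\fh$, linearly independent simple roots $\alpha_i$, and simple coroots $\alpha_i^\vee$ such that
$$\pr{\alpha_j}{\alpha_i}=a_{ij}.$$
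Let $G$ be the minimal Kac--Moody group generated by the real root subgroups and a torus $T$ with Lie algebra $\fh$. Write $B=B^+$ and $B^-$ for its standard Borel subgroups. A subset $J\subsetneq I$ and a sign $\sigma=\pm$ define a parabolic subgroup and a flag variety
$$P_J^\sigma=B^\sigma W_JB^\sigma,\qquad M_J^\sigma=G/P_J^\sigma .$$

The group $G$ acts diagonally on the multiple flag variety
$$\cM=M_{J_1}^{\sigma_1}\times\cdots\times M_{J_k}^{\sigma_k}.$$
There are infinitely many orbits already on $G/B\times G/B$, so the natural question is whether the orbits have continuous parameters. We say that $\cM$ is of \emph{discrete type} if $G\backslash\cM$ is countable. For a complex algebraic group acting on a variety, countability of the set of orbits is the same as finiteness.

\bigskip
\noindent{\bf Problem.} For which $A$, $J_1,\ldots,J_k$ and $\sigma_1,\ldots,\sigma_k$ is $\cM$ of discrete type?

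\begin{remark}
(i) The finite-dimensional problem was solved by Magyar, Weyman and Zelevinsky for the general linear and symplectic groups \cite{MWZ1,MWZ2}. Further results include \cite{Ma} on orthogonal groups and \cite{BDEK} on the type $F_4$. Triple products with a full flag variety as a factor correspond to the spherical double flag varieties studied by Littelmann \cite{L} and Stembridge \cite{St}.

(ii) In infinite dimension, Fresse and Penkov \cite{FP} treated the classical ind-groups such as ${\rm GL}(\infty)$. We know of no earlier treatment of the problem for Kac--Moody groups, even of affine type.
\end{remark}

We answer the problem completely. For $k\le2$ the Bruhat and Birkhoff decompositions show that $\cM$ is of discrete type. For $k\ge3$ we find four obstructions.

\begin{proposition}\label{p:four}
If $k\ge4$, then $\cM$ is not of discrete type.
\end{proposition}

Thus only triple flag varieties remain.

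\begin{proposition}\label{p:finite}
If $k=3$ and $\cM$ is of discrete type, then $a_{ij}a_{ji}\notin\{1,2,3\}$ for all $i\ne j$.
\end{proposition}

\begin{proposition}\label{p:sign}
If $k=3$ and $\cM$ is of discrete type, then $\sigma_1=\sigma_2=\sigma_3$.
\end{proposition}

\begin{proposition}\label{p:twisted}
If $k=3$ and $\cM$ is of discrete type, then $(a_{ij},a_{ji})\ne(-1,-4)$ for all $i,j$.
\end{proposition}

Together, the conclusions of Propositions \ref{p:finite} and \ref{p:twisted} say that
\begin{equation}\label{e:H}
a_{ij}=-1\Longrightarrow a_{ji}\le-5 .
\end{equation}
Equivalently, the Dynkin diagram has no subdiagram of type $A_2$, $B_2$, $G_2$ or $A_2^{(2)}$. Our main theorem says that there are no other obstructions.

\begin{theorem}\label{t:main}
Let $k\ge3$. Then $\cM$ is of discrete type if and only if $k=3$, $\sigma_1=\sigma_2=\sigma_3$ and $A$ satisfies \eqref{e:H}.
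\end{theorem}

The proof also gives a finiteness statement.

\begin{corollary}\label{c:schubert}
The group $B$ has finitely many orbits on every product of two Schubert varieties in $G/B$ if and only if $A$ satisfies \eqref{e:H}.
\end{corollary}

\begin{remark}
In contrast to the finite-dimensional case, the answer does not depend on $J_1,J_2,J_3$. It is not determined by $W$ either. In rank two the Weyl group is always infinite dihedral, and \eqref{e:H} fails only for $A_2^{(2)}$. The only affine matrix satisfying \eqref{e:H} is $A_1^{(1)}$.
\end{remark}

Section 2 fixes notation and gives an infinitesimal test for discrete type. In Section 3 we apply it to prove Propositions \ref{p:four}--\ref{p:twisted}.

In Section 4 we state a normal form for triples of flags (Proposition \ref{p:normal}) and deduce the theorem and the corollary. Section 5 contains the facts on real roots for which \eqref{e:H} is needed, and Section 6 proves the normal form.

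Section 7 is an appendix on a general position property of infinite Weyl groups.

\section{Preliminaries}

For the standard facts recalled here, see \cite{K,Ku,PK,T}. Let $\Delta=\Delta^+\sqcup\Delta^-$ be the set of roots, $Q$ the root lattice, $e_i,f_i$ the Chevalley generators and $s_i$ the simple reflections. Choose a nonzero $e_\beta\in\fg_\beta$ for each real root $\beta$. For real roots $\beta,\gamma$ we have
\begin{equation}\label{e:sign}
\operatorname{sgn}\pr{\beta}{\gamma}=\operatorname{sgn}\pr{\gamma}{\beta}
\end{equation}
(\cite[Chapter 5]{MP}). For $w\in W$ put
$$N(w)=\{\beta\in\Delta^+\mid w^{-1}\beta\in\Delta^-\},\qquad \fn_w=\bigoplus_{\beta\in N(w)}\fg_\beta .$$
The set $N(w)$ consists of $\ell(w)$ real roots. The corresponding root subgroups generate a unipotent algebraic group $U_w$ with Lie algebra $\fn_w$, and $BwB=U_wwB$.

For $K\subset I$ put $Q_K=\sum_{i\in K}\Z\alpha_i$ and $\Delta_K=\Delta\cap Q_K$. The Lie algebra $\fg$ is graded by $Q/Q_K$, and its part of degree zero is
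$$\fl_K=\fh\oplus\bigoplus_{\beta\in\Delta_K}\fg_\beta .$$
We write $\fb_K^\pm$ for the standard Borel subalgebras of $\fl_K$, and $\fb=\fb_I^+$.

We identify $M_J^+$ with the $G$-orbit of the highest weight line in an irreducible integrable highest weight module. Similarly $M_J^-$ is the orbit of a lowest weight line. Fix $\xi_J\in\fh$ with $\alpha_j(\xi_J)=0$ for $j\in J$ and $\alpha_j(\xi_J)=1$ otherwise. We call $x=wP_J^\sigma$ $(w\in W)$ a \emph{standard point} and put $\xi(x)=\sigma w\xi_J$. The stabilizer of the line $x$ in $\fg$ is
$$\fp(x)=\fh\oplus\bigoplus_{\beta(\xi(x))\ge0}\fg_\beta .$$
The Chevalley involution exchanges the two signs. So we may reverse all of $\sigma_1,\ldots,\sigma_k$ at once.

The next lemma is proved in the appendix.

\begin{lemma}\label{l:generic}
Let $J\subsetneq I$ and let $\Psi$ be a finite set of real roots. Then $M_J^\sigma$ has a standard point $x$ such that $\beta(\xi(x))\ne0$ for all $\beta\in\Psi$.
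\end{lemma}

Our test is a version of Richardson's tangent space argument \cite{R}.

\begin{lemma}\label{l:test}
Suppose that $\cM$ is of discrete type and $k\ge3$. Let $K\subset I$ and $w\in W_K$. Let $x_a\in M_{J_a}^{\sigma_a}$ be standard points, and put
$$\fc=\fl_K\cap\fp(x_1)\cap\fp(x_2).$$
Then there are $h_3,\ldots,h_k\in U_w$ with the following property: for all $\eta_3,\ldots,\eta_k\in\fn_w$ there exists $\zeta\in\fc$ such that
$$\zeta-\eta_a\in\Ad(h_a)\fp(x_a)\qquad(a=3,\ldots,k).$$
\end{lemma}

\begin{proof}
For $h\in U_w^{k-2}$ put $x(h)=(x_1,x_2,h_3x_3,\ldots,h_kx_k)$. The group $G$ is covered by the images of countably many maps
$$g:T\times\C^m\to G,\qquad g(t,z_1,\ldots,z_m)=t\exp(z_1e_{\beta_1})\cdots\exp(z_me_{\beta_m}).$$
If $v$ is a vector in one of the modules above, then $z\mapsto g(z)v$ is a regular map into a finite-dimensional subspace. The same holds for the action of $U_w$. Hence for each $y\in\cM$ the set
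$$\{(z,h)\mid g(z)y=x(h)\}$$
is Zariski closed. Let $g$ run over our maps and $y$ over a set of orbit representatives. We obtain countably many closed sets, whose projections cover $U_w^{k-2}$. Since $\C$ is uncountable, an irreducible component $C$ of one of them projects dominantly. Choose a smooth point $(z,h)$ of $C$ at which the projection is submersive.

Given $\eta_3,\ldots,\eta_k$, there is a holomorphic curve $(z(\tau),h(\tau))$ in $C$ through $(z,h)$ with $h_a'(0)h_a^{-1}=\eta_a$. By the product rule there is $\zeta\in\fg$ such that the derivative of $g(z(\tau))v$ at $0$ is $\zeta g(z)v$, for all the modules and all $v$. Differentiating $g(z(\tau))y=x(h(\tau))$ gives
$$\zeta\in\fp(x_1)\cap\fp(x_2),\qquad \zeta-\eta_a\in\Ad(h_a)\fp(x_a).$$
All these subspaces are graded by $Q/Q_K$, and the $\eta_a$ have degree zero. So we may replace $\zeta$ by its component in $\fl_K$.
\end{proof}

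\section{Exclusion of multiple flag varieties with uncountably many orbits}

Throughout this section $\cM$ is of discrete type and $k\ge3$.

\subsection{Proof of Propositions \ref{p:four} and \ref{p:finite}}

Let $K\subset I$ be such that $W_K$ is finite, and let $w$ be its longest element. By Lemma \ref{l:generic} we can choose standard points $x_a$ such that no root in $\Delta_K$ vanishes on $\xi(x_a)$. After moving each $x_a$ by $W_K$, we have
$$\fl_K\cap\fp(x_1)=\fb_K^+,\qquad \fl_K\cap\fp(x_a)=\fb_K^-\quad(a\ge2).$$
Then $\fc=\fh$. Since $\fl_K=\fn_w\oplus\Ad(h_a)\fb_K^-$, Lemma \ref{l:test} shows that
$$\fh\longrightarrow\bigoplus_{a=3}^k\fl_K/\Ad(h_a)\fb_K^-$$
is surjective. Its kernel contains the center of $\fl_K$, which has codimension $|K|$ in $\fh$. Therefore
$$(k-2)\,|\Delta_K\cap\Delta^+|\le|K|.$$
Taking $|K|=1$ gives $k\le3$. If $a_{ij}a_{ji}\in\{1,2,3\}$, then $K=\{i,j\}$ has finite Weyl group and at least three positive roots, which contradicts the inequality. \qed

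\subsection{Proof of Proposition \ref{p:sign}}

Since $|I|\ge2$ and $A$ is indecomposable, Proposition \ref{p:finite} gives a subset $K=\{i,j\}$ with $W_K$ infinite. For any such $K$, each factor has a standard point $x_a^0$ such that
\begin{equation}\label{e:dom}
\alpha_i,\ \alpha_j\text{ are nonnegative on }\sigma_a\xi(x_a^0),\text{ and not both zero.}
\end{equation}
Indeed, apply Lemma \ref{l:generic} with $\Psi=\{\alpha_i\}$ and replace the resulting element $w_a\in W$ by the shortest element of $W_Kw_a$.

Suppose that the signs are not all equal. We may assume $(\sigma_1,\sigma_2,\sigma_3)=(+,-,+)$. For $w\in W_K$ take
$$x_1=x_1^0,\qquad x_2=x_2^0,\qquad x_3=wx_3^0.$$
By \eqref{e:dom}, at most one positive root in $\Delta_K$ vanishes on $\xi(x_a^0)$. Hence $\dim\fc\le\dim\fh+2$ and $\dim(\fn_w\cap\fp(x_3))\le1$. As $U_w$ normalizes $\fn_w$, the image of $\fn_w$ in $\fg/\Ad(h_3)\fp(x_3)$ has dimension at least $\ell(w)-1$. So Lemma \ref{l:test} gives
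$$\ell(w)-1\le\dim\fh+2$$
for all $w\in W_K$. This is impossible. \qed

\subsection{Proof of Proposition \ref{p:twisted}}

By Proposition \ref{p:sign} we may assume that all signs are $+$. Suppose $(a_{ij},a_{ji})=(-1,-4)$. Put $K=\{i,j\}$, $\alpha=\alpha_j$ and $\delta=\alpha_i+2\alpha_j$. Then $\Delta_K$ is of type $A_2^{(2)}$. It consists of
$$\pm\alpha+n\delta\ \ (n\in\Z),\qquad \pm2\alpha+n\delta\ \ (n\text{ odd}),\qquad n\delta\ \ (n\ne0),$$
and all multiplicities are one (\cite[Chapters 6 and 8]{K}).

Choose $x_a^0$ as in \eqref{e:dom}. For $x\in W_Kx_a^0$ we have $\delta(\xi(x))>0$. Put $r(x)=\alpha(\xi(x))/\delta(\xi(x))$. Then $\fg_{p\alpha+n\delta}\subset\fp(x)$ if and only if $p\,r(x)+n\ge0$. The reflections $s_j$ and $s_i$ act by $r\mapsto-r$ and $r\mapsto1-r$. So for every integer $m\ge1$ we can choose $x_a\in W_Kx_a^0$ with
$$r(x_1)\le-m,\qquad r(x_2)\ge m,\qquad r(x_3)\ge m.$$
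Write $x_3=wx_3^0$ with $w\in W_K$, and put $\fq=\fb_K^+\cap\fp(x_3)$. Then $\fb_K^+=\fn_w+\fq$.

Let $\fa$ be the ideal of $\fb_K^+$ spanned by the $\fg_{p\alpha+n\delta}$ with $n\ge m$. Every root $p\alpha+n\delta$ of $\fc$ satisfies $n\ge|p|m$. Hence
$$\fc\subset\fh\oplus\bigoplus_{0<n<m}\fg_{n\delta}\oplus\fa\subset\fb_K^+ .$$
The group $U_w$ normalizes $\fn_w$, $\fb_K^+$ and $\fa$. So Lemma \ref{l:test} gives $\fn_w\subset\fc+\Ad(h_3)\fq$, and then
$$\fb_K^+=\fn_w+\Ad(h_3)\fq=\fc+\Ad(h_3)\fq .$$
It follows that
$$\dim\fb_K^+/(\fa+\fq)=\dim\fb_K^+/(\fa+\Ad(h_3)\fq)\le\dim\fh+m-1.$$
On the other hand, the roots $-\alpha+n\delta$ and $-2\alpha+n\delta$ with $0<n<m$ occur in neither $\fa$ nor $\fq$. There are $m-1+\lfloor m/2\rfloor$ of them. This is a contradiction for large $m$. \qed

\section{Triple flag varieties of discrete type}

In Sections 4--6 we assume \eqref{e:H}. Call $K\subset I$ \emph{independent} if $a_{ij}=0$ for all distinct $i,j\in K$. The empty set is allowed. For independent $K$ put
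$$K^\perp=\{j\in I\mid a_{ij}=0\text{ for all }i\in K\},\qquad \lambda_K(\beta)=-\sum_{i\in K}\pr{\beta}{\alpha_i}.$$
Note that $K\cap K^\perp=\emptyset$. Let $G_K$ be the subgroup generated by the root subgroups for $\pm\alpha_i$, $i\in K$. With the usual representatives $\dot s_i$ of the reflections, define three elements of $G_K$ by
$$l_1=1,\qquad l_2=\prod_{i\in K}\dot s_i,\qquad l_3=\prod_{i\in K}\exp f_i .$$
An element $u\in W$ is \emph{$K$-reduced} if $\alpha_i\notin N(u)$ for all $i\in K$. For $c=gB$ and $c'=g'B$ with $g^{-1}g'\in BwB$, write $w(c,c')=w$ and $d(c,c')=\ell(w)$.

\begin{proposition}\label{p:normal}
The $G$-orbit of any $(c_1,c_2,c_3)\in(G/B)^3$ contains a triple
$$\Bigl(\prod_{\gamma\in\Theta'}\exp(e_\gamma)\,u_1B,\ \ l_2u_2B,\ \ l_3u_3B\Bigr).$$
Here $K$ is independent, $u_1,u_2,u_3$ are $K$-reduced with
\begin{equation}\label{e:bound}
\ell(u_1)+\ell(u_2)+\ell(u_3)\le d(c_1,c_2)+d(c_1,c_3),
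\end{equation}
the product is taken in any fixed order, and $\Theta'$ is a subset of
$$\Theta=\{\gamma\in N(u_1)\cap N(u_2)\cap N(u_3)\mid\lambda_K(\gamma)=1\}.$$
\end{proposition}

There are countably many such triples, and $(G/B)^3$ maps onto $M_{J_1}^+\times M_{J_2}^+\times M_{J_3}^+$. Hence Proposition \ref{p:normal} and Section 3 give Theorem \ref{t:main}.

By \eqref{e:bound} there are only finitely many orbits with $d(c_1,c_2)$ and $d(c_1,c_3)$ bounded. Taking $c_1=B$, we see that $B$ has finitely many orbits on every product of two Schubert varieties. Conversely, for arbitrary $A$ this finiteness implies that $(G/B)^3$ is of discrete type, and so it implies \eqref{e:H}. This gives Corollary \ref{c:schubert}.

\section{Technical results on inversion sets}

Condition \eqref{e:H} is unchanged when $A$ is transposed. It implies, for $i\ne j$ with $a_{ij}\ne0$, that
\begin{equation}\label{e:four}
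a_{ij}a_{ji}\ge4,\quad\text{with equality only if }a_{ij}=a_{ji}=-2 .
\end{equation}

Fix an independent set $K$ and a $K$-reduced element $u$ with reduced expression $u=s_{i_1}\cdots s_{i_m}$. Then $N(u)$ consists of the roots $\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$. Expanding the reflections gives
\begin{equation}\label{e:beta}
\beta_t=\alpha_{i_t}-\sum_{0<r<t}a_{i_ri_t}\beta_r .
\end{equation}
Extend the word to the left by listing $K$ as $i_{1-|K|},\ldots,i_0$. The extended word is still reduced. Put
$$\lambda_t=2\quad(t\le0),\qquad \lambda_t=\lambda_K(\beta_t)\quad(t\ge1),$$
and $c_{rt}=|a_{i_ri_t}|$ whenever $i_r\ne i_t$. Call a position $t\ge1$ \emph{new} if $i_t$ does not occur earlier in the extended word. Otherwise let $t^-$ be the last earlier position with the same letter. From \eqref{e:beta} we obtain
\begin{align}
\lambda_t&=\sum_{r\le0}c_{rt}+\sum_{0<r<t}c_{rt}\lambda_r&&\text{if $t$ is new,}\label{e:new}\\
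\lambda_t+\lambda_{t^-}&=\sum_{t^-<r<t}c_{rt}\lambda_r&&\text{otherwise.}\label{e:old}
\end{align}
For \eqref{e:old}, subtract the formulas for $\beta_t$ and $\beta_{t^-}$ if $t^-\ge1$, and use $\lambda_K(\alpha_{i_t})=-2$ if $t^-\le0$.

\begin{lemma}\label{l:growth}
We have $\lambda_t\ge0$ for all $t$. For $r<t$ we have $\lambda_t\ge\lambda_r$ if $i_r=i_t$, and $2\lambda_t\ge c_{rt}\lambda_r$ if $i_r\ne i_t$.
\end{lemma}

\begin{proof}
We use induction on $t$. The assertions are trivial for $t\le0$, and they follow from \eqref{e:new} when $t$ is new.

Otherwise let $\Sigma$ be the right side of \eqref{e:old}. Since the word is reduced, some $r$ with $t^-<r<t$ has $c_{rt}\ne0$. For every such $r$, induction and \eqref{e:four} give
\begin{equation}\label{e:term}
c_{rt}\lambda_r\ge\tfrac12c_{rt}c_{t^-r}\lambda_{t^-}\ge2\lambda_{t^-}.
\end{equation}
Hence $\lambda_t=\Sigma-\lambda_{t^-}\ge\Sigma/2\ge\lambda_{t^-}$. This proves the assertions for $r\ge t^-$. For $r<t^-$ they follow from $\lambda_t\ge\lambda_{t^-}$ and induction.
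\end{proof}

Applying the lemma with $K=\{i\}$, we get the following for every $v\in W$ and $i\in I$:
\begin{equation}\label{e:anti}
\alpha_i\notin N(v),\ \ \beta\in N(v)\ \Longrightarrow\ \pr{\beta}{\alpha_i}\le0 .
\end{equation}

\begin{lemma}\label{l:split}
We can write $u=u'u''$ with $u'\in W_{K^\perp}$ and $N(u)=N(u')\sqcup u'N(u'')$, where $u''$ is $K$-reduced and $\lambda_K>0$ on $N(u'')$.
\end{lemma}

\begin{proof}
Suppose $r<t$, $\lambda_r>0$ and $\lambda_t=0$. By Lemma \ref{l:growth} we have $i_r\ne i_t$ and $c_{rt}=0$. So the letters at the positions with $\lambda_t=0$ belong to $K^\perp$, and they can be moved to the front of $u$ by commutations. These moves only permute the roots $\beta_t$. Let $u'$ be the product of the moved letters. It fixes $\alpha_i$ and $\alpha_i^\vee$ for $i\in K$, and the assertions follow.
\end{proof}

\begin{lemma}\label{l:zero}
Let $u,v$ be $K$-reduced, and let $\beta\in N(u)\cap N(v)$ satisfy $\lambda_K(\beta)=0$. Then $\alpha_j\in N(u)\cap N(v)$ for some $j\in K^\perp$.
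\end{lemma}

\begin{proof}
By Lemma \ref{l:split} we have $\beta\in N(u')$. Thus $\beta^\vee$ is a nonnegative combination of the $\alpha_j^\vee$ with $j\in K^\perp$. Since $\pr{\beta}{\beta}=2$, one of these $j$ satisfies $\pr{\beta}{\alpha_j}>0$. Now apply \eqref{e:anti} to $u$ and to $v$.
\end{proof}

\begin{lemma}\label{l:one}
{\rm (i)} If $\lambda_K>0$ on $N(u)$, then every position $t$ with $\lambda_t=1$ is new.

{\rm (ii)} For any $K$-reduced $u$, the roots $\beta\in N(u)$ with $\lambda_K(\beta)=1$ and the roots $\alpha_i$ $(i\in K)$ are together linearly independent.
\end{lemma}

\begin{proof}
(i) Let $t$ be the first counterexample. Then $0<\lambda_{t^-}\le\lambda_t$, so $\lambda_{t^-}=1$ and $t^-\ge1$. The sum in \eqref{e:old} equals $2$. Hence equality holds throughout \eqref{e:term} for some $r$ between $t^-$ and $t$. By \eqref{e:four} we get $c_{rt}=c_{t^-r}=2$ and $\lambda_r=1$. The position $r$ is new by the choice of $t$. But then \eqref{e:new} gives $\lambda_r\ge c_{t^-r}\lambda_{t^-}=2$, a contradiction.

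(ii) By Lemma \ref{l:split} we may assume $u=u''$. If $\lambda_t=1$, then by (i) the simple root $\alpha_{i_t}$ occurs in $\beta_t$ and in no earlier $\beta_r$, and $i_t\notin K$. This gives the independence.
\end{proof}

The last lemma concerns consecutive real roots in a root string. Such strings were studied by Morita \cite{Mo} and by Billig and Pianzola \cite{BP}. We prove what we need directly.

\begin{lemma}\label{l:string}
Let $\beta\in N(u)$ and $i\in K$, and suppose that $\gamma=\beta-\alpha_i$ is a root. Then:

{\rm (i)} $\gamma\in N(u)$ and $\pr{\alpha_i}{\gamma}=-1$.

{\rm (ii)} $\pr{\gamma}{\alpha_i}\le-5$.

{\rm (iii)} $\gamma-\alpha_j$ is not a root for any $j\in K$.
\end{lemma}

\begin{proof}
(i) The root $\gamma$ is positive because $\beta\notin Q_K$. Also $u^{-1}\gamma=u^{-1}\beta-u^{-1}\alpha_i$ is negative. So $\gamma\in N(u)$, and in particular $\gamma$ is real.

By \eqref{e:anti} and \eqref{e:sign} we have $\pr{\gamma}{\beta}=2-\pr{\alpha_i}{\beta}>0$. Hence $2+\pr{\alpha_i}{\gamma}=\pr{\beta}{\gamma}>0$. On the other hand $\pr{\gamma}{\alpha_i}=\pr{\beta}{\alpha_i}-2<0$, so $\pr{\alpha_i}{\gamma}<0$. Therefore $\pr{\alpha_i}{\gamma}=-1$.

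(ii) Use the notation above with $K$ replaced by $\{i\}$, so that $i_0=i$. By Lemma \ref{l:split} we may assume that all $\lambda_r$ are positive. Write $\gamma=\beta_t$.

The coroots $\beta_r^\vee$ form the inversion set of the same word for the transpose of $A$. The corresponding numbers $\lambda_r^\vee=-\pr{\alpha_i}{\beta_r}$ are positive by \eqref{e:sign}, and $\lambda_t^\vee=1$ by (i). Lemma \ref{l:one} (i) for the transpose shows that $t$ is new. Thus
$$1=|a_{i_ti_0}|+\sum_{0<r<t}|a_{i_ti_r}|\,\lambda_r^\vee .$$
So $a_{i_ti_r}=-1$ for some $r$ with $0\le r<t$. By \eqref{e:H} we have $c_{rt}\ge5$, and \eqref{e:new} gives $\lambda_t\ge5$.

(iii) Suppose that $\gamma_1=\gamma-\alpha_j$ is a root. By (i) and (ii) it is real, $\gamma=s_{\gamma_1}\alpha_j$, and $n=-\pr{\gamma_1}{\alpha_j}\ge5$. Then $\gamma^\vee=\alpha_j^\vee+n\gamma_1^\vee$, so
$$-1=\pr{\alpha_i}{\gamma}=a_{ji}+n\pr{\alpha_i}{\gamma_1}.$$
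Since $a_{ji}\in\{0,2\}$, the integer $n$ divides $1$ or $3$. This is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{p:normal}}

\subsection{Choice of $K$ and of $u_1,u_2,u_3$}

We regard $G/B$ as the set of chambers of a building, and use the gate property \cite[Section 5.3]{AB}. It says that a residue $R=gP_K^+/B$ has a unique chamber $p$ nearest to a given chamber $c$, called the projection of $c$. The element $w(p,c)$ is $K$-reduced, and for all $p'\in R$ we have
$$w(p',c)=w(p',p)\,w(p,c),\qquad d(p',c)=d(p',p)+d(p,c).$$

For independent $K$ we have $R\cong(\PP^1)^K$. Call such a residue \emph{admissible} if the projections $p_1,p_2,p_3$ of $c_1,c_2,c_3$ are pairwise distinct in every coordinate. The residue $\{c_1\}$, with $K=\emptyset$, is admissible. Choose an admissible $R$ for which $\sum_ad(p_a,c_a)$ is minimal, and put $u_a=w(p_a,c_a)$. Then \eqref{e:bound} holds.

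Since ${\rm PGL}_2(\C)$ is triply transitive on $\PP^1$, we may assume that $R=P_K^+/B$ and $p_a=l_aB$. Then
\begin{equation}\label{e:cell}
c_a\in l_aU_{u_a}u_aB/B\qquad(a=1,2,3).
\end{equation}

\begin{lemma}\label{l:minimal}
A root $\beta$ with $\lambda_K(\beta)=0$ lies in at most one of $N(u_1)$, $N(u_2)$, $N(u_3)$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{l:zero} gives $j\in K^\perp$ such that $\alpha_j$ lies in two of these sets. The set $K\cup\{j\}$ is independent. Write the residue of this type containing $R$ as $R'=R\times\PP^1$, with $R=R\times\{z_0\}$.

The projection of $c_a$ to $R'$ has the form $(p_a,z_a)$, and $z_a\ne z_0$ if and only if $\alpha_j\in N(u_a)$. Let $D$ be the sum of the distances from $c_1,c_2,c_3$ to $R'$. The corresponding sum for the admissible residue $R\times\{z\}$ is
$$D+|\{a\mid z_a\ne z\}| .$$
For $z=z_0$ it is at least $D+2$. If $z_1,z_2,z_3$ are distinct, then $R'$ is admissible and has sum $D$. If two of them equal $z$, then $R\times\{z\}$ has sum at most $D+1$. Both cases contradict the choice of $R$.
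\end{proof}

\subsection{The normal space}

Put $\fn^K=\bigoplus_{\beta\in\Delta^+\setminus\Delta_K}\fg_\beta$, and grade it by the sum of the coefficients of $\beta$ outside $K$. Each graded piece is a finite-dimensional $\fl_K$-module. Put $y_a=l_au_aB$. The stabilizer of $y_a$ in $\fn^K$ is
$$\fq_a=\Ad(l_a)\bigoplus_{\beta\in\Delta^+\setminus(\Delta_K\cup N(u_a))}\fg_\beta .$$

\begin{lemma}\label{l:normal}
The space $\bigoplus_{a=1}^3\fn^K/\fq_a$ is spanned by the diagonal image of $\fn^K$ and the vectors $(e_\gamma,0,0)$ with $\gamma\in\Theta$.
\end{lemma}

\begin{proof}
For a real root $\beta$ of $\fn^K$, let $e_\beta^*$ be the vector of weight $-\beta$ in the graded dual of $\fn^K$ with $e_\beta^*(e_\beta)=1$. The annihilator of $\fq_a$ is $l_aD_a$, where
$$D_a=\bigoplus_{\beta\in N(u_a)}\C e_\beta^* .$$
We must show the following: if
\begin{equation}\label{e:rel}
\varphi_1+\varphi_2+\varphi_3=0,\qquad\varphi_a\in l_aD_a,
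\end{equation}
and $\varphi_1(e_\gamma)=0$ for all $\gamma\in\Theta$, then all $\varphi_a$ vanish.

Call $\gamma\in\bigcup_aN(u_a)$ a \emph{bottom root} if $\gamma-\alpha_i$ is not a root for any $i\in K$. Then $e_\gamma^*$ is a highest weight vector. It generates an irreducible $\fl_K$-module $V_\gamma$, whose highest weight takes the values
$$n_i=-\pr{\gamma}{\alpha_i}\qquad(i\in K)$$
on the coroots. These modules are pairwise non-isomorphic, since $\fh\subset\fl_K$. So their sum is direct.

Suppose that $\beta\in N(u_a)$ is not a bottom root. By Lemma \ref{l:string} we have $\beta=\gamma+\alpha_i$ for a bottom root $\gamma\in N(u_a)$ with $n_i\ge5$. As $\dim\fg_\beta=1$, the vector $e_\beta^*$ is a multiple of $f_ie_\gamma^*\ne0$.

Thus $D_a=\bigoplus_\gamma(D_a\cap V_\gamma)$. The summand $D_a\cap V_\gamma$ is zero unless $\gamma\in N(u_a)$, and it lies in the span of $e_\gamma^*$ and the $f_ie_\gamma^*$ with $n_i\ge5$. We may therefore study \eqref{e:rel} in a single $V_\gamma$.

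Choose affine coordinates $z_i$ on the factors of $R=(\PP^1)^K$ in which $p_1,p_2,p_3$ are finite. Then $V_\gamma$ is dual to the space of polynomials of degree at most $n_i$ in each $z_i$. Up to scalars, $l_ae_\gamma^*$ is evaluation at $p_a$, and $l_af_ie_\gamma^*$ is the derivative $\partial/\partial z_i$ at $p_a$ plus a multiple of that evaluation. Recall that $\sum_in_i=\lambda_K(\gamma)$. Below, $\{a,b,c\}=\{1,2,3\}$.

(A) Case of $n_j\ge5$ for some $j\in K$. Consider the polynomials
$$(z_j-z_j(p_b))^2\,(z_j-z_j(p_c))^2\,L,$$
where $L$ is an affine function of those $z_i$ with $n_i\ge5$. They satisfy the degree bounds, and they vanish with their first derivatives at $p_b$ and $p_c$. At $p_a$ their values and their derivatives in these $z_i$ are arbitrary. Hence \eqref{e:rel} forces $\varphi_a=0$.

In the remaining cases all $n_i\le4$, so each $\varphi_a$ is a multiple of evaluation at $p_a$.

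(B) Case of $\lambda_K(\gamma)\ge2$. A suitable product of two linear factors vanishes at $p_b$ and $p_c$ but not at $p_a$. Hence $\varphi_a=0$.

(C) Case of $\lambda_K(\gamma)=1$. Any two of the evaluations are independent, so it is enough to see that one $\varphi_a$ vanishes. If $\gamma\notin\Theta$, then $\gamma\notin N(u_a)$ for some $a$, and $\varphi_a=0$. If $\gamma\in\Theta$, then $\varphi_1\in\C e_\gamma^*$ vanishes by hypothesis.

(D) Case of $\lambda_K(\gamma)=0$. Two of the $\varphi_a$ vanish by Lemma \ref{l:minimal}, and hence so does the third.
\end{proof}

\subsection{Reduction to a slice}

We finish with the contraction argument familiar from Slodowy slices \cite{Sl}. Realize $G/B$ as the orbit of the highest weight line in $L(\Lambda)$, with $\Lambda$ regular dominant. Let $v_a$ be a nonzero vector of weight $u_a\Lambda$, and put
$$E_a=l_a\,U(\fb)\,v_a ,$$
where $U(\fb)$ is the enveloping algebra. This space is finite-dimensional and contains the line $y_a$, and $\fn^K$ acts on it nilpotently. Let $\cU\subset{\rm GL}(E_1\oplus E_2\oplus E_3)$ be the unipotent algebraic group whose Lie algebra is the image of $\fn^K$.

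Every element of $\cU$ is induced by an element of $G$. Indeed, the vectors $\Ad(g)e_j$ with $g\in G_K$ and $j\notin K$ span the part of degree one of $\fn^K$, which generates $\fn^K$. So the images of the subgroups $g\exp(\C e_j)g^{-1}$ of $G$ generate $\cU$.

Put $Y=\cU y_1\times\cU y_2\times\cU y_3$ and $y=(y_1,y_2,y_3)$. Since $\Ad(l_a)\fn_{u_a}\subset\fn^K$, we have $(c_1,c_2,c_3)\in Y$ by \eqref{e:cell}. Define
$$\Phi:\cU\times\C^\Theta\to Y,\qquad \Phi(h,t)=h\Bigl(\prod_{\gamma\in\Theta}\exp(t_\gamma e_\gamma)\,y_1,\ y_2,\ y_3\Bigr).$$
By Lemma \ref{l:normal}, $\Phi$ is submersive at $(1,0)$. So its image contains a neighborhood of $y$.

Let $S=\bigcap_{i\in K}\ker\alpha_i\subset T$. This group commutes with each $l_a$. Hence it fixes $y$, normalizes $\cU$ and preserves the image of $\Phi$. Since the simple roots are linearly independent, $S$ contains a one-parameter subgroup with positive weights on all of $\fn^K$. This subgroup contracts $Y$ to $y$. Therefore $\Phi$ is surjective, and the $G$-orbit of $(c_1,c_2,c_3)$ contains a point $\Phi(1,t)$.

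Finally, $s\in S$ multiplies $t_\gamma$ by $\gamma(s)$. By Lemma \ref{l:one} (ii), the roots in $\Theta$ and the $\alpha_i$ $(i\in K)$ are linearly independent. So the map $S\to(\C^\times)^\Theta$ is surjective, and we can make every $t_\gamma$ equal to $0$ or $1$. This proves Proposition \ref{p:normal}. \qed

\section{Appendix}

We prove Lemma \ref{l:generic}. Condition \eqref{e:H} is not assumed here. Put $V=\bigoplus_{i\in I}\C\alpha_i$ and $V_J=\bigoplus_{j\in J}\C\alpha_j$. The group $W$ acts faithfully on $V$. A root vanishes on $\xi_J$ exactly when it lies in $V_J$. So we must find $w\in W$ with $w\Psi\cap V_J=\emptyset$.

First note that all coroots vanish on every proper $W$-stable subspace of $V$. Indeed, if $\alpha_i^\vee$ does not vanish on a $W$-stable subspace, then that subspace contains $\alpha_i$. By indecomposability it then contains all simple roots.

Let $H$ be the identity component of the Zariski closure of $W$ in ${\rm GL}(V)$. Then $W^0=W\cap H$ has finite index in $W$ and is dense in $H$. Suppose that no suitable $w$ exists. Since $H$ is irreducible, there is $\beta\in\Psi$ with $H\beta\subset V_J$. Put
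$$X=\operatorname{span}H\beta,\qquad X_1=\operatorname{span}\{hx-x\mid h\in H,\ x\in X\}.$$

We claim that $X_1$ is $W$-stable. If $s_iX=X$, then $s_iX_1=X_1$, because $s_i$ normalizes $H$. Otherwise $\alpha_i\notin X$, and
$$X\cap s_iX=X\cap\ker\alpha_i^\vee$$
is an $H$-stable hyperplane of $X$. The group $W^0$ preserves the lattice $X\cap Q$, which spans $X$. So it acts by $\pm1$ on the quotient of $X$ by this hyperplane. By density and connectedness, $H$ acts trivially on the quotient. Thus $\alpha_i^\vee$ vanishes on $X_1$, and again $s_iX_1=X_1$. This proves the claim.

Since $X_1\subset V_J\ne V$, all coroots vanish on $X_1$. Let $w\in W^0$ and $\nu=w\beta-\beta\in X_1$. Then $\beta+n\nu=w^n\beta$ is a root for every $n\in\Z$. Hence the nonzero coefficients of $\nu$ all have the same sign. As $\pr{\nu}{\alpha_i}=0$ for all $i$, no vertex outside the support of $\nu$ is joined to that support. The support lies in $J\ne I$, so it is empty and $\nu=0$.

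Thus $W^0$ fixes $\beta$, and $W\beta$ is finite. The span of $W\beta$ is $W$-stable and is not killed by $\beta^\vee$, so it is $V$. Hence $W$ is finite, a contradiction. \qed

\end{document}
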